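\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{rem}{\vspace{2mm}\noindent{\bf Remark.}}{\vspace{2mm}}
\newenvironment{rems}{\vspace{2mm}\noindent{\bf Remarks.}}{\vspace{2mm}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\gog}{\mathfrak g}
\newcommand{\splin}{\mathfrak{sl}}
\newcommand{\sorth}{\mathfrak{so}}
\newcommand{\ssymp}{\mathfrak{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HHom}{\mathcal Hom}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
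\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}

\title[Yang--Baxter equations in higher dimensions]
{Yang--Baxter equations and the $A_\infty$-constraint in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that triple Massey products on Calabi--Yau categories of any
dimension satisfy a cohomological form of the associative Yang--Baxter
equation. For the corresponding classical equation we prove an analogue of
the Belavin--Drinfeld classification of elliptic solutions. On K3 surfaces
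only $\splin_n$ occurs. All exceptional Lie algebras occur on abelian
surfaces, and every simple Lie algebra occurs on a simply connected
Calabi--Yau manifold.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

Let $r(y_1,y_2)$ be a skew-symmetric meromorphic function with values in
$\gog\otimes\gog$, where $\gog$ is a simple Lie algebra. The classical
Yang--Baxter equation (CYBE) for $r$ can be written in the cyclic form
\begin{equation}\label{CYBE}
[r^{12},r^{23}]+[r^{23},r^{31}]+[r^{31},r^{12}]=0,
\end{equation}
where $r^{ij}$ is $r(y_i,y_j)$ placed in the factors $i$ and $j$.
Belavin and Drinfeld \cite{BD} found that the spectral parameter of a
non-degenerate solution lives on an elliptic curve or on a degeneration of
one, and that elliptic solutions exist only for $\gog=\splin_n$.
Polishchuk \cite{P} explained these elliptic solutions as triple Massey
products in the derived category of the curve. He showed that the
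$A_\infty$-constraint leads to the associative Yang--Baxter equation (AYBE)
\begin{equation}\label{AYBE}
r^{23}r^{12}+r^{31}r^{23}+r^{12}r^{31}=0,
\end{equation}
whose scalar case is Fay's identity for the Kronecker function.
Later work on this connection (see \cite{Sch}, \cite{BK}, \cite{LP},
\cite{P2}) is concerned with categories of Calabi--Yau dimension one.

There is an evident reason for this restriction. In dimension $d>1$ the
triple products in question vanish for degree reasons, and a holomorphic
function cannot be singular only along the diagonal. In this paper we show
that both difficulties disappear when the Massey product is taken in
families. It then becomes a class in the coherent cohomology $H^{d-1}$ of the
space of parameters, with the singularity of the Bochner--Martinelli kernel.
The skew-symmetry is replaced by
\begin{equation}\label{sym}
r^{21}=(-1)^d\,r^{12},
\end{equation}
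and \eqref{CYBE}, \eqref{AYBE} become identities in $H^{2d-2}$.
In section \ref{Massey} we derive the AYBE from the $A_\infty$-constraint
for every $d$, with no assumption of strict cyclic symmetry. In section
\ref{bundles} we attach a solution to each Fourier--Mukai equivalence of
Calabi--Yau varieties whose kernel is a vector bundle. In particular, we
obtain Fay's identity for abelian schemes of any dimension.

Our main results concern the CYBE. In section \ref{classical} we prove that
a bundle $\GG$ of simple Lie algebras on a compact complex manifold $N$
carries a non-degenerate solution if and only if $\om_N\simeq\OO_N$ and
$H^*(N,\GG)=0$. The solution is then unique up to a scalar, and its pole is
automatically simple. In the remaining sections we ask which Lie algebras
appear. The answer is quite different from that of Belavin and Drinfeld.

In section \ref{tori} we find all solutions on complex tori. Those of
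dimension two already carry solutions for $G_2$, $F_4$, $E_6$, $E_7$ and
$E_8$. They carry solutions for only finitely many orthogonal and
symplectic algebras, the largest being $\sorth_{40}$ and $\ssymp_{24}$.
In section \ref{K3} we show that on K3 surfaces, as on elliptic curves, only
$\splin_n$ is possible. This completes the list of Lie algebras for compact
K\"ahler surfaces. Finally, in section \ref{strict} we construct solutions
for an arbitrary simple $\gog$ on simply connected Calabi--Yau manifolds of
every sufficiently large dimension.

Several of the ingredients are known. For $d=1$ the construction of $r$ from
its residue on a bundle without cohomology goes back to Cherednik \cite{Ch};
see also \cite{P}, \cite{BK}, \cite{BG}, \cite{Ab}. The local model for
\eqref{AYBE} is the analogue of Arnold's relation \cite{Ar} for the
Bochner--Martinelli class. Higher cohomology is used in place of Laurent
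series for current algebras in \cite{FHK} and for Manin triples in \cite{AY}.
Kings and Sprang \cite{KS} define their Eisenstein--Kronecker classes by
prescribing residues in the cohomology of the completed Poincar\'e bundle,
and our definition of the Kronecker class follows the same idea. The
commuting triples which we use for exceptional groups are those of
\cite{BFM} and \cite{KSm}.

We should also say what is not done here. The results give nothing new for
$d=1$; in particular, they do not concern the classification conjecture of
\cite{P}. For $d>1$ the equations hold in cohomology, and we do not quantize
them. For $d\ge 3$ our classification is explicit only in the case of tori.

\section{Identities between triple Massey products in families}
\label{Massey}

\subsection{The class $r$}

Fix $d\ge1$ and set $\eps=(-1)^{d-1}$. Let $T$ be a complex manifold and let
$R=\Omega^{0,\bullet}(T)$ be its Dolbeault algebra. We consider an
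$R$-linear $A_\infty$-category, writing compositions from left to right.
Its operations $b_n$ have degree $1$ on the shifted spaces
$\hom(\cdot,\cdot)[1]$ and are $R$-multilinear for $n\geq2$. The
$A_\infty$-constraint is
$$\sum b_k(\id^{\otimes i}\otimes b_l\otimes\id^{\otimes j})=0,$$
and all signs come from the Koszul rule. Suppose that objects
$X_1,X_2,X_3,Y_1,Y_2,Y_3$ are given, such that

\noindent
(i) $\hom(X_a,X_b)=0$ for $a\ne b$, and $\hom(Y_i,Y_j)=0$ for $i\ne j$;

\noindent
(ii) there are holomorphic vector bundles $V_{ai}$ on $T$ such that
$\hom(X_a,Y_i)[1]$ and $\hom(Y_i,X_a)[1]$ are the Dolbeault complexes of
$V_{ai}[1]$ and $V_{ai}^*[1-d]$;

\noindent
(iii) for each of the six objects $Z$ there is a closed $R$-linear map
$\tau:\hom(Z,Z)[1]\to R$ of degree $1-d$, and
$\tau b_2(f,g)=\tau b_2(g,f)=\lan f,g\ran$ for all sections $f$ of $V_{ai}$
and $g$ of $V_{ai}^*$.

Condition (iii) expresses Serre duality in dimension $d$. It is enough to
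have (i) and (ii) up to $R$-linear homotopy equivalence, since the operations
can then be transferred by homological perturbation.

Let $a\neq b$, $i\neq j$, and consider sections (of form degree $0$)
$$X_a\xrightarrow{f}Y_i\xrightarrow{g}X_b\xrightarrow{f'}Y_j
\xrightarrow{g'}X_a .$$
The shifted degree of $f,f'$ is $-1$ and that of $g,g'$ is $d-1$. Hence
$b_3(f,g,f')$ and $b_3(g,f',g')$ are $(0,d-1)$-forms with values in $V_{aj}$
and $V_{ai}^*$. We always write forms on the left, and we put
$$\rho(f,g,f',g')=\lan b_3(f,g,f'),g'\ran .$$
By (i) the composition $b_2$ of two consecutive arrows is zero. So the
constraint with three arguments says that the tensor $\rho$ is
$\bar\partial$-closed. It defines a class
$$r^{ab}_{ij}\in
H^{d-1}\bigl(T,\HHom(V_{ai}\otimes V_{bj},V_{bi}\otimes V_{aj})\bigr).$$

It is convenient to collect these classes into operators on the bundle
$$W=\bigoplus_{\sigma\in S_3}
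V_{\sigma(1)1}\otimes V_{\sigma(2)2}\otimes V_{\sigma(3)3}.$$
Namely, $r^{ij}\in H^{d-1}(T,\mathcal End\,W)$ acts on the summand $\sigma$ by
$r^{\sigma(i)\sigma(j)}_{ij}$ in the factors $i$ and $j$. Such operators are
multiplied using composition and cup product.

\subsection{The associative Yang--Baxter equation}

\begin{thm}\label{Ainf}
One has $r^{ji}=(-1)^dr^{ij}$, and the equation \eqref{AYBE} holds in
$H^{2d-2}(T,\mathcal End\,W)$.
\end{thm}

\begin{proof}
We write $\equiv$ for equality modulo $\bar\partial$-exact tensors. Let
$\rho'$ be the form obtained by evaluating $b_3(g,f',g')$ on $f$. Apply
$\tau$ to the constraints for $(f,g,f',g')$ and for $(g,f',g',f)$. The terms
containing $b_4$ add up to an exact tensor, and those with an inner $b_2$
vanish by (i). What remains is
\begin{align*}
\tau b_2(b_3(f,g,f'),g')-\tau b_2(f,b_3(g,f',g'))&\equiv0,\\
\tau b_2(b_3(g,f',g'),f)+\eps\,\tau b_2(g,b_3(f',g',f))&\equiv0.
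\end{align*}
Moving a form of degree $d-1$ past $f$, past $g$, or past an operation $b_n$
produces the sign $\eps$. Therefore
\begin{equation}\label{rot}
\rho'\equiv\eps\rho(f,g,f',g'),\qquad \rho(f',g',f,g)\equiv-\rho'.
\end{equation}
Since $-\eps=(-1)^d$, this proves the first assertion.

It suffices to check \eqref{AYBE} on the summand $\sigma=\id$. Take sections
$$X_1\xrightarrow{f_1}Y_1\xrightarrow{g_1}X_2\xrightarrow{f_2}Y_2
\xrightarrow{g_2}X_3\xrightarrow{f_3}Y_3 .$$
In the constraint for these five arguments an inner $b_2$ or $b_4$ takes
values in a zero space, and the terms with $b_5$ give an exact tensor. Thus
\begin{multline*}
b_3(b_3(f_1,g_1,f_2),g_2,f_3)-b_3(f_1,b_3(g_1,f_2,g_2),f_3)\\
-\eps\, b_3(f_1,g_1,b_3(f_2,g_2,f_3))\equiv0.
\end{multline*}
Moving the form coming from the inner $b_3$ to the far left produces the signs
$\eps$, $1$ and $\eps$. We get $\eps I_1-I_2-I_3\equiv0$, where $I_k$ is the
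product of the inner and the outer form in the $k$-th term, in this order.

In $I_1$ the inner form is $r^{12}$ and the outer one is $r^{23}$. Exchanging
them we find $I_1\equiv\eps\,r^{23}r^{12}$. In the same way
$I_3\equiv\eps\,r^{13}r^{23}$. In $I_2$ the outer form is $r^{13}$, while by
\eqref{rot} the inner one is $\eps\,r^{12}$. So
$I_2\equiv\eps\,r^{12}r^{13}$. Hence
$$r^{23}r^{12}-\eps\,r^{12}r^{13}-\eps\,r^{13}r^{23}=0$$
in cohomology. This is \eqref{AYBE}, because $r^{31}=-\eps\,r^{13}$.
\end{proof}

For $d=1$ this is Theorem 1 of \cite{P}. The basic geometric example is the
one in which the $X_a$ are vector bundles and the $Y_i$ are structure sheaves
of points. In the next section we treat it directly by means of residues.
That argument is independent of Theorem \ref{Ainf}. It works over any base,
and it applies to Lie algebras as well.

\section{Solutions associated with vector bundles}\label{bundles}

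\subsection{Residues}\label{res}

In this section $N$ is either a compact connected complex manifold of
dimension $d$, or a smooth proper scheme of relative dimension $d$ over a
noetherian scheme $S$. In the second case all products are taken over $S$.
A vector bundle on $N$ is called {\it acyclic} if all its cohomology groups
(resp. all its direct images $R^i$ on $S$) vanish. We denote by
$C_n(N)\subset N^n$ the complement of all the diagonals.

Let $Z\subset U$ be a closed submanifold (resp. a regular embedding) of
codimension $c$, and let $\FF$ be a vector bundle on $U$. Then the local
cohomology sheaves $\mathcal H^i_Z(\FF)$ vanish for $i\ne c$. In particular,
$H^i_Z(U,\FF)=0$ for $i<c$. We write
$$\partial:H^{i}(U\setminus Z,\FF)\to H^{i+1}_Z(U,\FF)$$
for the boundary map. If a class $s$ is defined on the whole of $U$, then
$\partial(x\cup s)=\partial x\cup s$.

A volume form on $N$ trivializes the determinant of the normal bundle of the
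diagonal $\Delta\subset N^2$. So it gives an element of
$\Ext^d(\OO_\Delta,\OO)$, whose image in $H^d_\Delta(N^2,\OO)$ we denote by
$\delta$. In coordinates in which the volume form is $dx_1\cdots dx_d$, the
class $\delta$ is the generalized fraction $\prod_k(x_k-y_k)^{-1}$. It has
the following two properties. The transposition of $N^2$ multiplies $\delta$
by $(-1)^d$, since it acts on the normal bundle by $-1$. The product
$\delta\cup s$ depends only on $s|_\Delta$, since $\delta$ comes from
$\Ext^d(\OO_\Delta,\OO)$.

\begin{lem}\label{Liouville}
Let $\EE_1,\EE_2,\EE_3$ be vector bundles on $N$, with $\EE_1$ acyclic.

\noindent
{\rm(a)} The map $\partial:H^{d-1}(C_2(N),\EE_1\boxtimes\EE_2)\to
H^d_\Delta(N^2,\EE_1\boxtimes\EE_2)$ is bijective.

\noindent
{\rm(b)} A class in $H^{2d-2}(C_3(N),\EE_1\boxtimes\EE_2\boxtimes\EE_3)$ is
zero if its boundaries along the three loci
$\Delta_{ij}=\{y_i=y_j\ne y_k\}$ are zero.
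\end{lem}

\begin{proof}
By the K\"unneth formula these bundles have no cohomology on $N^2$ and $N^3$.
This gives (a). Let $\Delta_{123}$ be the small diagonal. The $\Delta_{ij}$
are disjoint and closed in $N^3\setminus\Delta_{123}$, so a class as in (b)
extends to $N^3\setminus\Delta_{123}$. As $\Delta_{123}$ has codimension
$2d$, the group $H^{2d-1}_{\Delta_{123}}$ vanishes. Hence the class extends
to $N^3$, and so it is zero.
\end{proof}

\begin{lem}\label{converse}
Let $\EE$ be a vector bundle on a compact complex manifold $N$ with a volume
form. If there is a class $r\in H^{d-1}(C_2(N),\EE\boxtimes\EE^*)$ with
$\partial r=\id_\EE\cdot\delta$, then $\EE$ is acyclic.
\end{lem}

\begin{proof}
The image of $\id_\EE\cdot\delta$ in $H^d(N^2,\EE\boxtimes\EE^*)$ is zero.
Let $x\in H^i(N,\EE^*)$ and $y\in H^{d-i}(N,\EE)$. Up to a non-zero constant,
the Serre pairing of this image with $x\boxtimes y$ equals the Serre pairing
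of $x$ with $y$ on $N$. Thus a perfect pairing vanishes identically.
\end{proof}

\subsection{Orthogonal bundles and Fourier--Mukai kernels}

Fix a volume form on $N$. Let $V_1,V_2,V_3$ be vector bundles such that
$\HHom(V_a,V_b)$ is acyclic for $a\ne b$. The restriction to $\Delta$ of the
bundle
$$\HHom(V_a\boxtimes V_b,V_b\boxtimes V_a)=
\HHom(V_a,V_b)\boxtimes\HHom(V_b,V_a)$$
has a canonical section $\Pi$, the exchange of the two factors. By Lemma
\ref{Liouville}(a) there is a unique class $r^{ab}$ of degree $d-1$ on
$C_2(N)$, with values in this bundle, such that $\partial r^{ab}=\Pi\delta$.
As in section \ref{Massey}, the pull-backs of these classes under
$(y_1,y_2,y_3)\mapsto(y_i,y_j)$ define operators $r^{ij}$ on the bundle
$\bigoplus_\sigma V_{\sigma(1)}\boxtimes V_{\sigma(2)}\boxtimes V_{\sigma(3)}$
over $C_3(N)$.

\begin{thm}\label{geom}
The operators $r^{ij}$ satisfy \eqref{sym} and \eqref{AYBE}.
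\end{thm}

\begin{proof}
The two sides of \eqref{sym} have the same boundary along $\Delta$, so they
are equal. The left-hand side of \eqref{AYBE} permutes the labels of the
bundles $V_a$ cyclically. Hence each of its components takes values in an
exterior product of acyclic bundles. By Lemma \ref{Liouville}(b) and cyclic
symmetry it is enough to compute its boundary along $\Delta_{12}$. The term
$r^{31}r^{23}$ is regular there, and the other two terms give
$$\delta\cup(\eps\,r^{23}\Pi^{12}+\Pi^{12}r^{31}).$$
On $\Delta_{12}$ we have
$\Pi^{12}r^{31}=r^{32}\Pi^{12}=-\eps\,r^{23}\Pi^{12}$. So the boundary is
zero.
\end{proof}

\begin{cor}
Let $M$ and $N$ be smooth connected complex projective varieties of
dimension $d$, with a volume form on $N$. Let $V$ be a vector bundle on
$M\times N$ whose restrictions $V_x$, $x\in M$, are simple. Then there is a
class $r$ on $C_2(M)\times C_2(N)$ with values in
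$\HHom(V_x\boxtimes V_{x'},V_{x'}\boxtimes V_x)$ and with
$\partial r=\Pi\delta$ if and only if $V$ is the kernel of an equivalence
$D^b(M)\simeq D^b(N)$. This class is unique and satisfies the AYBE.
\end{cor}

\begin{proof}
By Lemma \ref{converse} and Lemma \ref{Liouville}(a), applied over
$S=C_2(M)$, the class exists exactly when $\Ext^*(V_x,V_{x'})=0$ for all
$x\ne x'$, and it is then unique. Since the $V_x$ are simple, this vanishing
is the Bondal--Orlov criterion \cite{BO} for the functor to be fully
faithful. As $\om_N$ is trivial, $D^b(N)$ has no proper non-zero admissible
subcategory (cf. \cite{Br}), so the functor is then an equivalence. The last
assertion is Theorem \ref{geom} for $S=C_3(M)$.
\end{proof}

\subsection{Fay's identity for abelian schemes}\label{Faysec}

Let $A\to S$ be an abelian scheme of relative dimension $d$, let $\PP$ be the
Poincar\'e bundle on $A^\vee\times A$, and let $\om$ be the line bundle on
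$S$ of invariant volume forms. The preceding arguments apply without a
trivialization of $\om$, provided that $\delta$ is taken with values in
$\om$. The bundle $\PP$ is acyclic over $A^\vee\setminus0$. Hence there is a
unique class
$$F(u,v)\in
H^{d-1}\bigl((A^\vee\setminus0)\times(A\setminus0),\PP\otimes\om\bigr)$$
whose boundary along $v=0$ is the fundamental class of the zero section. We
call it the {\it Kronecker class}. For a complex elliptic curve it is the
Kronecker function, up to normalization.

\begin{cor}
One has $F(-u,-v)=(-1)^dF(u,v)$ and
\begin{multline*}
F(-u',v)F(u+u',v+v')+(-1)^dF(u+u',v')F(u,v)\\ +F(u,v+v')F(u',v')=0.
\end{multline*}
The second identity holds in $H^{2d-2}$ of the open set where
$u,u',u+u',v,v',v+v'$ are non-zero, with values in
$\PP(u,v)\otimes\PP(u,v')\otimes\PP(u',v')\otimes\om^2$.
\end{cor}

\begin{proof}
Take $V_a=\PP(u_a,\cdot)$, over the base $C_2(A^\vee)$ for the first identity
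and over $C_3(A^\vee)$ for the second. Using the biextension structure of
$\PP$ and comparing boundaries we get $r^{ab}=F(u_b-u_a,y_1-y_2)$. Now put
$u=u_2-u_1$, $u'=u_3-u_2$, $v=y_1-y_2$, $v'=y_2-y_3$ in \eqref{sym} and
\eqref{AYBE}.
\end{proof}

\section{The classical Yang--Baxter equation}\label{classical}

\subsection{Non-degenerate solutions}

Let $\gog$ be a simple complex Lie algebra with Killing form $(\,,)$ and
Casimir tensor $t\in\gog\otimes\gog$. Let $N$ be any connected complex
manifold of dimension $d$, and let $\GG$ be a locally trivial holomorphic
bundle of Lie algebras on $N$ with fiber $\gog$. For a class
$$r\in H^{d-1}(C_2(N),\GG\boxtimes\GG)$$
we define $[r^{12},r^{23}]\in H^{2d-2}(C_3(N),\GG^{\boxtimes3})$ as the cup
product, in the order written, followed by the Lie bracket in the common
factor. The other terms of \eqref{CYBE} are defined in the same way.

Choose local coordinates and a local trivialization of $\GG$. We say that $r$
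has a {\it pole of finite order} if locally $\partial r$ is a finite sum of
generalized fractions
$$\partial r=\sum_\mu p_\mu(y)\prod_k\frac{\mu_k!}{(x_k-y_k)^{\mu_k+1}}.$$
Using the Killing form in the first factor we regard $p_\mu$ as an
endomorphism of $\gog$, and we form the differential operator
$$P=\sum_\mu p_\mu\,\partial^{|\mu|}/\partial y^\mu .$$
Invariantly, $P$ acts from $\GG\otimes\om_N$ to $\GG$.

By a {\it solution of the CYBE} we mean a class $r$ with a pole of finite
order which satisfies \eqref{CYBE} and \eqref{sym}. We call it
{\it non-degenerate} if for each $y\in N$ the values $(Pa)(y)$, where $a$ runs
through the germs at $y$, fill the fiber $\GG_y$. For a simple pole this
means that the residue is a non-degenerate tensor at every point.

\begin{lem}\label{pole}
For a non-degenerate solution, $P$ is multiplication by a nowhere vanishing
section of $\om_N^{-1}$. In other words, $\partial r=t\delta$, where $\delta$
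is attached to a volume form on $N$.
\end{lem}

\begin{proof}
The question is local. Denote by $\Res_{x=y}$ the boundary map followed by
taking the coefficient of $\prod(x_k-y_k)^{-1}$. This operation commutes with
differential operators in $y$. If a $\gog$-valued class $s$ is regular along
$x=y$, then
$$\Res_{x=y}\bigl(r(x,y),s\bigr)=(Ps)|_{x=y},$$
where the pairing is in the first factor of $r$, and $P$ differentiates in
the variable $x$.

Let $a$ and $b$ be $\gog$-valued holomorphic functions. Pair \eqref{CYBE} with
$a(y_1)$ and $b(y_2)$ in the first two factors and apply $\Res_{y_2=y_3}$.
The term $[r^{31},r^{12}]$ does not contribute. In the first term we exchange
the two classes, and in the second one we use $r^{31}=-\eps\,r^{13}$.
Setting $s(y_1,y)=(r(y_1,y),a(y_1))$ and cancelling $\eps$ we obtain
\begin{equation}\label{single}
P[b,s]=[Pb,s],
\end{equation}
where $P$ acts in the variable $y$. Applying $\Res_{y_1=y}$ we get
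\begin{equation}\label{double}
P[b,Pa]=[Pb,Pa].
\end{equation}
Thus $P$ commutes with $\ad f$ for every $f$ in the image of $P$.

Let $m$ be the order of $P$. By non-degeneracy its principal symbol commutes
with $\ad\gog$ at every point, so it is scalar. Suppose that $m>0$, and pick
a point where the symbol is not zero. By the Cauchy--Kovalevskaya theorem $P$
is surjective on germs at this point. Hence it commutes there with $\ad f$
for all $f$. The products $\ad\xi_1\cdots\ad\xi_l$ with $l\ge1$ span
$\End\gog$. Replacing $\xi_1$ by $\phi\xi_1$ we see that $P$ commutes with
multiplication by every function $\phi$. This contradicts $m>0$. So $P$ is a
scalar function, and by non-degeneracy it has no zeros.
\end{proof}

\subsection{Classification on compact manifolds}

\begin{thm}\label{main}
Let $N$ be compact. A non-degenerate solution of the CYBE with values in $\GG$
exists if and only if $\om_N\simeq\OO_N$ and $\GG$ is acyclic. In this case
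it is unique up to a constant factor.
\end{thm}

\begin{proof}
If a solution exists, then by Lemma \ref{pole} there is a volume form with
$\partial r=t\delta$. The Killing form identifies $t$ with $\id_\GG$, so
$\GG$ is acyclic by Lemma \ref{converse}. The volume form is unique up to a
constant, and by Lemma \ref{Liouville}(a) it determines $r$.

Conversely, let $\GG$ be acyclic and define $r$ by $\partial r=t\delta$.
Since $t$ is symmetric, \eqref{sym} follows from uniqueness. The boundary of
the left-hand side of \eqref{CYBE} along $\Delta_{12}$ is
$$\delta\cup\bigl([t^{12},r^{23}]+\eps[r^{31},t^{12}]\bigr)
=\delta\cup[t^{12},r^{23}+r^{13}].$$
On $\Delta_{12}$ the last commutator is zero, because $t$ is invariant. It
remains to use cyclic symmetry and Lemma \ref{Liouville}(b).
\end{proof}

\begin{rem}
The equation never holds term by term. By the proof of \eqref{double}, the
iterated residue of $[r^{12},r^{23}]$ is, up to sign, the Lie bracket.
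\end{rem}

\section{Solutions on complex tori}\label{tori}

\subsection{Description of the solutions}

Let $N=\C^d/\La$. We call a homomorphism $\varrho:\La\to\Aut\gog$
{\it anisotropic} if $\gog^\La=0$. The image of such a homomorphism is
finite. Indeed, its Zariski closure is commutative, so the Lie algebra of this
closure lies in $\gog^\La$. Thus $\gog=\bigoplus\gog_\chi$, where $\chi$ runs
through non-trivial characters of $\La$ of finite order. Accordingly
$t=\sum t_\chi$ with $t_\chi\in\gog_\chi\otimes\gog_{\chi^{-1}}$. Let $L_\chi$
be the flat line bundle attached to $\chi$. It is acyclic, so the class
$F(L_\chi,v)$ is defined as in section \ref{Faysec}.

\begin{thm}\label{torus}
Non-degenerate solutions of the CYBE on $\C^d/\La$ with fiber $\gog$, taken
up to isomorphism of bundles and a constant factor, correspond bijectively to
conjugacy classes of anisotropic homomorphisms $\La\to\Aut\gog$. The
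solution attached to such a homomorphism is
\begin{equation}\label{Belavin}
r(y_1,y_2)=\sum_\chi F(L_\chi,y_1-y_2)\,t_\chi .
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{main} we have to classify acyclic bundles $\GG$. For such a
bundle all the $\GG\otimes\Omega^p_N$ are acyclic, since $\Omega^1_N$ is
trivial. All derivations of $\gog$ are inner. Hence the obstruction to the
existence of a holomorphic connection compatible with the bracket lies in
$H^1(\GG\otimes\Omega^1)$. Two such connections differ by a section of
$\GG\otimes\Omega^1$, and the curvature is a section of
$\GG\otimes\Omega^2$. So $\GG$ has a unique such connection, and this
connection is flat. Its monodromy is anisotropic because $H^0(\GG)=0$.

Conversely, the flat bundle defined by an anisotropic homomorphism is
$\bigoplus\gog_\chi\otimes L_\chi$, which is acyclic. Formula \eqref{Belavin}
follows by comparing boundaries.
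\end{proof}

For $d=1$ these are Belavin's solutions. In \cite{BD} they appear as
functions of one variable with values in $\gog\otimes\gog$ and with several
poles. Let us check that this point of view gives nothing more in any
dimension.

\begin{prop}
Let $\Sigma\ni0$ be a finite subset of a complex torus $N'$. Let
$r(v)\in H^{d-1}(N'\setminus\Sigma,\OO)\otimes\gog\otimes\gog$ be a class with
poles of finite order, non-degenerate at $v=0$, such that $r(y_1-y_2)$
satisfies \eqref{CYBE} and \eqref{sym}. Then the poles of $r$ form a subgroup
$K\subset N'$, and $r$ is a multiple of the pull-back of a solution
\eqref{Belavin} on $N'/K$.
\end{prop}

\begin{proof}
The polar part at $\la\in\Sigma$ defines an operator $P_\la$ with constant
coefficients. By Lemma \ref{pole} we can assume that $P_0=\id$. Repeating the
proof of \eqref{double} near the locus $y_1=y_2=y_3+\la$ we get
$P_\la[b,a]=[P_\la b,P_\la a]$. For the full symbol $P_\la(p)$ this means
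that
$$P_\la(p+p')[\eta,\xi]=[P_\la(p')\eta,P_\la(p)\xi].$$
So $A_\la=P_\la(0)$ is an endomorphism of the Lie algebra $\gog$. If
$A_\la=0$, then setting $p'=0$ we get $P_\la=0$, and $r$ extends uniquely
over $\la$. Otherwise $A_\la$ is an automorphism and $A_\la^{-1}P_\la(p)$
commutes with $\ad\gog$. Hence it is a scalar polynomial $\phi$ with
$\phi(p+p')=\phi(p)\phi(p')$, and so $P_\la=A_\la$.

For such $\la$ the analogue of \eqref{single} along $y_2=y_3+\la$, with
constant $a$ and $b$, reads $A_\la[b,s(v)]=[A_\la b,s(v+\la)]$. Therefore
$$r(v+\la)=(1\otimes A_\la)r(v).$$
It follows that the poles form a subgroup $K$ and that $\la\mapsto A_\la$ is
a homomorphism. By \eqref{sym} we also have $r(v-\la)=(A_\la\otimes1)r(v)$.
Thus $r(y_1-y_2)$ descends to a non-degenerate solution on $N'/K$, and Theorem
\ref{torus} applies.
\end{proof}

\subsection{The list of Lie algebras}

In the notation $\sorth_n$ and $\ssymp_n$ the index is the size of the
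matrices.

\begin{thm}\label{list}
Let $N$ be a complex torus of dimension $d\ge2$. The simple Lie algebras for
which $N$ carries a non-degenerate solution of the CYBE are the following:

\noindent
{\rm(a)} $\splin_n$ for all $n\ge2$;

\noindent
{\rm(b)} $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$;

\noindent
{\rm(c)} $\sorth_n$, $n\ge7$, if for some $0\le j\le d$ one has $2^j\mid n$
and $n\le2^{2d-1}(2^j+1)$;

\noindent
{\rm(d)} $\ssymp_n$, $n\ge4$, if for some $0\le j\le d$ one has $2^j\mid n$
and $n\le2^{2d-1}(2^j-1)$.
\end{thm}

\begin{proof}
We have to decide when $\gog$ has $2d$ commuting automorphisms without a
common non-zero fixed vector.

(a) For every generator $c$ of the center of $SL_n$ there are $x,y\in SL_n$
with commutator $c$, namely scalar multiples of the clock and shift
matrices. They act irreducibly on $\C^n$, so they have no invariants in
$\splin_n$.

(b) Three automorphisms suffice (cf. \cite{BFM}, \cite{KSm}). Let $G$ be the
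simply connected group. In the extended Dynkin diagram remove the trivalent
vertex in type $E$, and the long vertex on the multiple edge in types $F_4$
and $G_2$. Call this root $\alpha$. The remaining diagram is
$$2A_1,\qquad 2A_2,\qquad 3A_2,\qquad 2A_3+A_1,\qquad A_5+A_2+A_1$$
for $G_2,F_4,E_6,E_7,E_8$ respectively. By the theorem of Borel and
de Siebenthal, it is the diagram of the centralizer $H$ of an element $z$ of
the maximal torus.

Let $\wt H=\prod SL_{n_i}$ be the universal covering of $H$. The element
$c=\exp(2\pi\sqrt{-1}\,\alpha^\vee)\in\wt H$ maps to $1\in G$. The root
$\alpha$ is long and is joined to an end of each chain. So $\alpha^\vee$
restricts on each factor to minus the fundamental coweight of an end vertex.
Hence each component $c_i$ of $c$ generates the center of $SL_{n_i}$. Choose
$x_i,y_i$ with commutator $c_i$ as in (a), and let $x,y\in G$ be the images
of $(x_i)$ and $(y_i)$. Then $x,y,z$ commute, and
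$\gog^{x,y,z}=(\operatorname{Lie}H)^{x,y}=0$.

(c), (d) Let $V=\C^n$ with its symmetric or alternating form, and let $I(V)$
be its group of isometries. We have $\Aut\gog=I(V)/\{\pm1\}$, except for
$\sorth_8$. This exception is harmless: $n=8$ satisfies the condition in (c),
so in that case only existence has to be proved.

A homomorphism $\La\to I(V)/\{\pm1\}$ gives a representation on $V$ of a
central extension $\wt\La$ of $\La$ by $\{\pm1\}$, in which $-1$ acts by
$-1$. We may assume that the image is finite. Decompose $V$ into isotypic
components. The centralizer of $\wt\La$ in $I(V)$ is a product of groups
$GL_m$, $O_m$ and $Sp_m$, where the $m$ are the multiplicities. They come,
respectively, from pairs of distinct dual irreducibles, from self-dual
irreducibles of the same type as $V$, and from those of the opposite type.
Thus $\gog^\La=0$ if and only if $V$ is a sum of pairwise non-isomorphic
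self-dual irreducibles of the same type as $V$.

Let us count these. Let $\La_0\supset2\La$ be the radical of the commutator
pairing. Its index is $2^{2j}$ with $0\le j\le d$, and every such $j$ occurs
for some extension. The center $Z$ of $\wt\La$ is isomorphic to
$\La_0\times\{\pm1\}$. By the Stone--von Neumann theorem the irreducibles
with $-1\mapsto-1$ have dimension $2^j$ and correspond to the characters
$\chi$ of $Z$ with $\chi(-1)=-1$. The self-dual ones are those with
$\chi^2=1$, and there are $2^{2d}$ of them.

Write $Z^2$ for the subgroup of squares in $Z$. For $g\in\wt\La$ we have
$g^2\in Z$. So the Frobenius--Schur indicator $\nu(\chi)$ is $2^j$ times the
average of $\chi(g^2)$ over the finite group $\wt\La/Z^2$. The sum
$\sum_\chi\chi(g^2)$ over our $2^{2d}$ characters vanishes unless
$g^2\in\pm Z^2$. Since $\La$ has no torsion, this condition means that
$g\in Z$, and then the sum equals $2^{2d}$. Hence
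$$\sum_\chi\nu(\chi)=2^j\cdot2^{2d}\cdot2^{-2j}=2^{2d-j}.$$
So there are $\frac12(2^{2d}+2^{2d-j})$ orthogonal and
$\frac12(2^{2d}-2^{2d-j})$ symplectic irreducibles, each of dimension $2^j$.
The dimensions of sums of distinct ones are exactly the numbers in (c)
and (d).
\end{proof}

\section{Solutions on K3 surfaces}\label{K3}

\begin{thm}\label{K3thm}
If a K3 surface carries a non-degenerate solution of the CYBE with fiber
$\gog$, then $\gog\simeq\splin_n$. Every $n\ge2$ occurs on some K3 surface.
\end{thm}

\begin{proof}
Let $\GG$ be acyclic. As the surface $N$ is simply connected, $\GG$ is
associated with a principal bundle for the adjoint group $G$. The
Riemann--Roch formula gives
$$2\dim\gog+\ch_2(\GG)=0.$$
We will compare this with a topological congruence for $\ch_2(\GG)$.

Let $Q^\vee\subset P^\vee$ be the coroot and the coweight lattices, let $e$ be
the exponent of $\pi_1(G)=P^\vee/Q^\vee$, and let $h^\vee$ be the dual Coxeter
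number. Denote by $B$ the invariant form for which short coroots have square
$2$. Then $\sum_\alpha\alpha(x)^2=2h^\vee B(x,x)$, the sum being over all
roots. Also $B(Q^\vee,P^\vee)\subset\Z$, so that
$e\,B(P^\vee,P^\vee)\subset\Z$.

The complement of a ball in $N$ is homotopy equivalent to a wedge of
$2$-spheres. A topological $G$-bundle on it is determined by its class in
$H^2(N,\Z)\otimes\pi_1(G)$. Lift the class of our bundle to
$\xi\in H^2(N,\Z)\otimes P^\vee$. This lift defines a topological bundle for
the maximal torus, whose adjoint bundle has $\ch_2=h^\vee B(\xi,\xi)$. Here
$B$ is combined with the intersection form. The two $G$-bundles agree outside
the ball, so they differ by an element of $\pi_3(G)=\Z$. A generator of this
group changes $\ch_2$ of the adjoint bundle by $\pm2h^\vee$, the Dynkin index
of the adjoint representation (see \cite{AHS}). Consequently
$$\frac{\dim\gog}{h^\vee}\equiv-\frac12B(\xi,\xi)\pmod\Z .$$
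The intersection form of $N$ is even, so $\frac12B(\xi,\xi)\in\frac1e\Z$. We
conclude that $e\dim\gog/h^\vee$ is an integer.

For $B_l$ and $C_l$ with $l\ge2$ this number equals
$$2l+2+\frac2{2l-1}\qquad\text{and}\qquad 4l-2+\frac2{l+1}.$$
For $D_l$ with $l\ge4$ we have $e\mid4$, while
$4\dim\gog/h^\vee=4l+2+\frac2{l-1}$. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$
the values of $e\dim\gog/h^\vee$ are
$$\frac72,\quad\frac{52}9,\quad\frac{39}2,\quad\frac{133}9,
\quad\frac{124}{15}.$$
None of these numbers is an integer. Hence $\gog$ is of type $A$.

For existence take a projective K3 surface with a divisor $H$ such that
$H^2=4n-2$. The Mukai vector $(n,H,2)$ has square $-2$. By Kuleshov's theorem
\cite{Ku}, every Mukai vector of square $-2$ and positive rank is realized by
a simple vector bundle $V$ with $\Ext^1(V,V)=0$. The bundle of traceless
endomorphisms of $V$ is then acyclic.
\end{proof}

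A compact K\"ahler surface with trivial canonical bundle is a torus or a K3
surface. So Theorems \ref{main}, \ref{list} and \ref{K3thm} give the following
two-dimensional counterpart of the theorem of Belavin and Drinfeld.

\begin{cor}
A simple Lie algebra admits a non-degenerate solution of the CYBE on a compact
K\"ahler surface if and only if it is of type $A$, or is exceptional, or is
one of
\begin{align*}
&\sorth_n,\quad 7\le n\le16\ \text{ or }\ n=18,20,22,24,28,32,36,40;\\
&\ssymp_n,\quad n=4,6,8,12,16,20,24.
\end{align*}
\end{cor}

\section{Solutions for an arbitrary simple Lie algebra}\label{strict}

By Theorem \ref{list} every simple Lie algebra occurs on tori of large
dimension. Those solutions come from the fundamental group. We now show that,
in spite of Theorem \ref{K3thm}, the fundamental group is not needed. Let
$\BB$ be the variety of Borel subalgebras of $\gog$, and let $m$ be the height
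of the highest root.

\begin{thm}\label{all}
For every simple Lie algebra $\gog$ and every $d\ge\dim\BB+2m$ there is a
simply connected projective manifold $N$ of dimension $d$, with
$\om_N\simeq\OO_N$ and $H^i(N,\OO_N)=0$ for $0<i<d$, which carries a
non-degenerate solution of the CYBE with fiber $\gog$.
\end{thm}

We will construct an acyclic bundle on a Fano manifold, by modifying the
trivial bundle along a divisor, and then restrict it to an anticanonical
hypersurface. The divisor comes from the following lemma.

\begin{lem}\label{toric}
For $k,l\ge m$ there is a projective manifold $T$ of dimension $k+l+1$ with
very ample anticanonical bundle, and a smooth divisor $D\subset T$, such that
the sheaves $\OO_T(-jD)$ and $\OO_T(jD)/\OO_T$ have no cohomology for
$1\le j\le m$.
\end{lem}

\begin{proof}
Let $T$ be the $\bP^1$-bundle of rank one quotients of
$\OO(1,0)\oplus\OO(0,1)$ over $\bP^k\times\bP^l$. The bundle $\OO_T(1)$ is
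globally generated and relatively very ample. So
$\om_T^{-1}=\OO_T(2)\otimes\OO(k,l)$ is very ample. Let
$D\simeq\bP^k\times\bP^l$ be the section given by the quotient $\OO(1,0)$. Its
normal bundle is $\OO(1,-1)$. Hence $\OO_D(iD)=\OO(i,-i)$ has no cohomology
for $0<|i|\le m$. The same is true for $\OO_T(-D)$, since
$H^*(\OO_T)=H^*(\OO_D)=\C$. The lemma follows by induction from the exact
sequences $0\to\OO_T((i-1)D)\to\OO_T(iD)\to\OO_D(iD)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\gog=\bigoplus_{|j|\le m}\gog_j$ be the grading by height. The subspaces
$\gog_{\ge j}$ are stable under the Borel subgroup. They define subbundles
$$\gog\otimes\OO_\BB=\FF^{-m}\supset\dots\supset\FF^m\supset\FF^{m+1}=0 .$$
Put $\gr^j=\FF^j/\FF^{j+1}$. The quotient $(\gog\otimes\OO_\BB)/\FF^0$ is the
tangent bundle of $\BB$. By the theorems of Bott and Demazure \cite{Bo},
\cite{De}, this bundle has no higher cohomology and its space of sections is
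$\gog$. Therefore $\FF^0$ is acyclic.

Choose $k,l\ge m$ with $k+l=d-\dim\BB$, and take $T$ and $D$ as in Lemma
\ref{toric}. On $M=\BB\times T$ consider the sheaf
$$\GG=\sum_{|j|\le m}\FF^j\boxtimes\OO_T(jD)\ \subset\
(\gog\otimes\OO_\BB)\boxtimes\OO_T(mD).$$
Let $s$ be a local equation of $D$. After conjugation by a local section of
$G\to\BB$, the sheaf $\GG$ becomes $\bigoplus_j s^{-j}\gog_j\otimes\OO_M$. So
it is a locally trivial bundle of Lie algebras with fiber $\gog$.

The filtration $\FF^\bullet$ induces a filtration $\GG^\bullet$ with quotients
$\gr^j\boxtimes\OO_T(jD)$. Consider the inclusions
$$\FF^0\boxtimes\OO_T\subset\GG^0\subset\GG .$$
The first sheaf is acyclic. The quotient $\GG^0/(\FF^0\boxtimes\OO_T)$ is an
iterated extension of the sheaves $\gr^j\boxtimes(\OO_T(jD)/\OO_T)$ with
$1\le j\le m$. The quotient $\GG/\GG^0$ is an iterated extension of the
sheaves $\gr^{-j}\boxtimes\OO_T(-jD)$ with $1\le j\le m$. By Lemma \ref{toric}
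none of these has cohomology. Hence $\GG$ is acyclic. Since
$\GG\simeq\GG^*$, Serre duality shows that $\GG\otimes\om_M$ is acyclic too.

The bundle $\om_M^{-1}$ is very ample. Let $N\subset M$ be a smooth
anticanonical divisor. It has dimension $d\ge3$ and trivial canonical bundle.
By the Lefschetz theorem it is simply connected and $H^i(\OO_N)=0$ for
$0<i<d$. The exact sequence
$$0\to\GG\otimes\om_M\to\GG\to\GG|_N\to0$$
shows that $\GG|_N$ is acyclic, and Theorem \ref{main} gives the required
solution.
\end{proof}

\begin{rems}
1. The proof works for the grading attached to any parabolic subgroup $P$ for
which all vector fields on $G/P$ come from $\gog$. For $E_8$ the grading by
the highest coroot has $m=2$ and $\dim G/P=57$. This gives a solution in
dimension $61$.

\noindent
2. We do not know whether every simple Lie algebra occurs on a Calabi--Yau
threefold, or whether Theorem \ref{K3thm} extends to irreducible holomorphic
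symplectic manifolds of higher dimension.
\end{rems}

\end{document}
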